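\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\Hs}{H^{\star}}

\title{Cover's Problem for General Channels via Odds Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's theorem, which answers Cover's 1987 question on the critical rate of a relay link for every discrete memoryless channel. The chain rule reduces the converse to a single letter, where it follows from the Cauchy--Schwarz inequality and the invariance of odds ratios under scaling of rows and columns. No convex geometry is needed. The proof also improves the exponent in Liu's quantitative bound from $1/10$ to $1/2$, which is best possible.
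\end{abstract}

\section{Introduction}
Converses in network information theory are traditionally proved with the chain rule, and problems that seem to resist it have attracted tools from high-dimensional probability and geometry. A prominent example is a question of Cover \cite{cover}. A receiver and a relay observe a transmitter through independent copies of one channel, and the relay talks to the receiver over a noiseless link of rate $R_0$. What is the least $R_0$ for which the capacity $C(R_0)$ equals $C(\infty)$?

The Gaussian and binary symmetric cases were settled by rearrangement inequalities \cite{wbo,bwo}, and the Gaussian proof was then shortened using optimal transport \cite{bai}. El Gamal, Gohari and Nair \cite{egn} used auxiliary random variables to treat the case where the receiver's channel has full row rank; they do not need the two channels to agree. The only proof for arbitrary discrete channels that we know of is Liu's \cite[Theorem~1]{liu}. He identified the critical rate as a conditional entropy $\Hs=H(\uZ|\uY)$, and showed that for some $c>0$ depending on the channel,
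\begin{align}
\Hs-R_0\le c\,\lambda^{1/10}\log^{6/5}\frac1\lambda
\qquad\text{for all rates }R_0\in[\Hs-c^{-1},\Hs],
\label{e_liu}
\end{align}
where $\lambda:=C(\infty)-C(R_0)$. His argument passes through a relay model with an oracle, conditional types, a Euclidean embedding, an approximation of the cube by polytopes with few vertices, and Pajor's mixed-volume bound on packing numbers. Its geometric part was later extended by similar means \cite{liu23}.

In this paper we prove the stronger bound $\Hs-R_0\le c\sqrt\lambda$ without any of these steps. The precise statement is Theorem~\ref{thm_main} in Section~\ref{sec_solution}. The rest of this section describes the two ideas in the proof and what they owe to earlier work.

\subsection{From Divergence to a Single Letter}
Let $X^n$ be the codeword, $Y^n$ and $Z^n$ the observations of the receiver and the relay, and $V$ the relay message. Following Liu, we compare their true law $P$ with the law $Q$ under which the pairs $(Y_i,Z_i)$ are i.i.d.\ from the capacity-achieving output distribution $Q_{YZ}$. For a code of rate close to $C(\infty)$, the laws $P_{Z^n|X^nV}$ and $Q_{Z^n|Y^nV}$ are close in divergence per letter. The difficulty is to conclude that $V$ nearly determines $Z^n$, up to a certain equivalence of letters.

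Liu treats this divergence as a soft-max in high dimension. We expand it by the chain rule instead. The $i$th term compares
\[
p_i=P_{Z_i|X^nVZ^{i-1}}\qquad\text{with}\qquad q_i=Q_{Z_i|Y^nVZ^{i-1}}.
\]
The first distribution does not depend on $Y_i$. The second is proportional to $g(z)Q_{YZ}(Y_i,z)$, where the factor $g$ carries all the complexity of the relay map but does not depend on $Y_i$ either. This is the split into intrinsic and extrinsic information familiar from iterative decoding \cite{ru}.

\subsection{From Odds Ratios to Entropy}
Let $a$ and $b$ be inequivalent letters. When $Y_i$ is changed from $b$ to $a$, the odds $q_i(a)/q_i(b)$ are multiplied by
\[
\frac{Q_{YZ}(a,a)\,Q_{YZ}(b,b)}{Q_{YZ}(a,b)\,Q_{YZ}(b,a)}.
\]
The unknown $g$ cancels; this is the classical invariance of the odds ratio of a contingency table \cite{mosteller}. The factor exceeds $1$ by Cauchy--Schwarz. Since $q_i$ has to stay close to the fixed distribution $p_i$, one of $p_i(a)$ and $p_i(b)$ must be small. Thus $p_i$ is concentrated on one equivalence class.

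The definition of $\Hs$, the achievability scheme, the observation behind Proposition~\ref{prop_cs}, and the divergence bookkeeping in Lemmas~\ref{lem_budget} and~\ref{lem_rate} are adapted from \cite{liu}, and are proved again here. Conditioning on the relay's past and the receiver's future, as our factor $g$ does, is also the basis of the single-letter bound in \cite{egn}. Our contribution is Lemmas~\ref{lem_key} and~\ref{lem_h}, which replace the geometric part of \cite{liu} and the reductions leading to it, and need no rank condition.

\section{Preliminary}
Alphabets are finite and logarithms are natural. We use the basic properties of entropy $H$, mutual information $I$ and relative entropy $D$ freely \cite{ct}. For distributions $p$ and $q$,
\begin{align}
D(p\|q)\ge\sum_z\Big(\sqrt{p(z)}-\sqrt{q(z)}\Big)^2,
\label{e_hel}
\end{align}
as one sees by applying $\log t\le t-1$ to $t=\sqrt{q(z)/p(z)}$. By Pinsker's inequality, a function $\ell$ with values in $[0,\alpha]$ satisfies
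\begin{align}
\E_p[\ell]\ge\E_q[\ell]-\alpha\sqrt{D(p\|q)}.
\label{e_pinsker}
\end{align}
Finally, if a channel $P_{B|X}$ has capacity $C=\max_{P_X}I(X;B)$, then all maximizers induce the same output distribution $Q_B$, and
\begin{align}
D(P_{B|X=x}\|Q_B)\le C\qquad\text{for every input }x;
\label{e_saddle}
\end{align}
see \cite[Theorem~4.5.1 and its corollaries]{gallager}.

\section{Upper Bounding the Entropy via Odds Ratios}\label{sec_key}
Let $W=(W_x)_{x\in\mathcal X}$ be a channel with output alphabet $\mathcal Z$, and let $w$ be its least positive transition probability. Given an input distribution $Q_X$, put
\[
Q_{XYZ}(x,y,z):=Q_X(x)W_x(y)W_x(z),
\]
and assume that $Q_Z$ has full support.

\begin{defn}[\cite{liu}]
Letters $a,b\in\mathcal Z$ are \emph{equivalent} if $Q_{Y|Z=a}=Q_{Y|Z=b}$. We write $\ul a$ for the class of $a$, and $\ul p$ for the law of $\uZ$ when $Z\sim p$.
\end{defn}

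\begin{prop}\label{prop_cs}
For all $a,b$ we have $Q_{YZ}(a,b)^2\le Q_{YZ}(a,a)Q_{YZ}(b,b)$. Moreover, the following are equivalent: \textup{(i)} equality holds; \textup{(ii)} $Q_{X|Z=a}=Q_{X|Z=b}$; \textup{(iii)} $\ul a=\ul b$.
\end{prop}
\begin{proof}
The inequality is Cauchy--Schwarz for the nonzero vectors $x\mapsto W_x(a)$ and $x\mapsto W_x(b)$ in $L^2(Q_X)$. Equality makes them proportional, which gives (ii). Next, (ii) implies (iii) because $Q_{Y|Z=z}=\sum_xQ_{X|Z=z}(x)W_x$. Under (iii), columns $a$ and $b$ of the symmetric matrix $Q_{YZ}$ are proportional, which gives (i).
\end{proof}

There are finitely many pairs of letters, so we can fix $\rho\in[0,1)$ such that
\begin{align}
Q_{YZ}(a,b)Q_{YZ}(b,a)\le\rho^2\,Q_{YZ}(a,a)Q_{YZ}(b,b)\qquad\text{whenever }\ul a\ne\ul b.
\label{e_rho}
\end{align}
Set $K:=4|\mathcal Z|^2/\big((1-\rho)\sqrt w\big)$.

\begin{lem}\label{lem_key}
Let $x\in\mathcal X$, and let $p$ be a distribution with $\supp p\subseteq\supp W_x$. For $y\in\supp W_x$, let $q^y$ be distributions on $\mathcal Z$ of the form $q^y(z)=f(y)g(z)Q_{YZ}(y,z)$, where $f,g\ge0$ are arbitrary. Then
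\[
H(\ul p)\le K\sqrt d,\qquad\text{where }d:=\sum_{y}W_x(y)D(p\|q^y).
\]
\end{lem}
\begin{proof}
Put $\eta:=\sqrt{d/w}$. By \eqref{e_hel}, $|\sqrt{q^y(z)}-\sqrt{p(z)}|\le\eta$ for all $z$ and all $y\in\supp W_x$. Let $a,b\in\supp p$ be inequivalent. Multiplying \eqref{e_rho} by $f(a)f(b)g(a)g(b)$ gives
\begin{align}
\sqrt{q^a(b)\,q^b(a)}\le\rho\sqrt{q^a(a)\,q^b(b)}.
\label{e_odds}
\end{align}
Both square roots are within $2\eta$ of $\sqrt{p(a)p(b)}$, since all factors lie in $[0,1]$. Hence $\sqrt{p(a)p(b)}\le4\eta/(1-\rho)$. Using $\log(1+t)\le\sqrt t$, and summing over $\supp p$, we conclude that
\[
H(\ul p)\le\sum_ap(a)\log\bigg(1+\sum_{b\colon\ul b\ne\ul a}\frac{p(b)}{p(a)}\bigg)
\le\sum_{a,b\colon\ul a\ne\ul b}\sqrt{p(a)p(b)}\le K\sqrt d.\qedhere
\]
\end{proof}

\section{From Cover's Problem to a Single Letter}
\subsection{Relay Channel and Cover's Problem}
A code of length $n$, rate $R$ and relay rate $R_0\ge0$ works as follows.
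\begin{itemize}
\item A uniform message with $\lfloor e^{nR}\rfloor$ values is encoded as $X^n\in\mathcal X^n$.
\item Given $X^n$, the $2n$ outputs $Y_1,\dots,Y_n,Z_1,\dots,Z_n$ are independent, and $Y_i$ and $Z_i$ both have law $W_{X_i}$.
\item The relay sends $V=V(Z^n)$, which takes at most $e^{nR_0}$ values.
\item The receiver estimates the message from $(Y^n,V)$.
\end{itemize}
The capacity $C(R_0)$ is the supremum of the rates $R$ at which the error probability can be made to vanish as $n\to\infty$. It is at most $C(\infty)=\max_{P_X}I(X;Y,Z)$. Cover asked for the value of
\[
R_{\rm crit}:=\inf\{R_0\colon C(R_0)=C(\infty)\}.
\]

\subsection{Solution for General Channels}\label{sec_solution}
Discard the output letters that no input can produce, and let $Q_X$ maximize $I(X;Y,Z)$. By \eqref{e_saddle},
\begin{align}
D(W_x\times W_x\|Q_{YZ})\le C(\infty)\qquad\text{for all }x\in\mathcal X.
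\label{e_caod}
\end{align}
In particular $Q_Z$ has full support, so Section~\ref{sec_key} applies. Define, under $Q_{YZ}$,
\[
\Hs:=H(\uZ|\uY)=H(\uZ|Y).
\]
The two entropies agree because $Q_{Z|Y=y}$ depends only on $\ul y$. On the support of $Q_{YZ}$ let $\ell(y,z):=-\log Q_{\uZ|Y}(\ul z|y)$, and let $\alpha:=\max\ell$. Then $\ell\ge0$, and its mean under $Q_{YZ}$ is $\Hs$.

As before, write $\lambda:=C(\infty)-C(R_0)$. The easy half of the solution comes from compress-and-forward and is proved in Appendix~\ref{app_ach}.

\begin{prop}\label{prop_ach}
If $0\le R_0\le\Hs$, then $\lambda\le\Hs-R_0$. In particular $C(\Hs)=C(\infty)$.
\end{prop}

The other half is our main result.

\begin{thm}\label{thm_main}
Let $P_{Y|X}=P_{Z|X}=W$ be any channel on finite alphabets, and put $c:=K+\alpha+\sqrt{C(\infty)}$. Then for every $R_0\ge0$,
\begin{align}
\Hs-R_0\le c\sqrt\lambda.
\label{e_main}
\end{align}
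Consequently $R_{\rm crit}=\Hs$, and \eqref{e_liu} holds with this $c$ \textup{(}its right side being $0$ when $\lambda=0$\textup{)}.
\end{thm}
\begin{proof}
For a code with relay rate $R_0$, define
\begin{align}
\delta:=C(\infty)-\frac1nI(X^n;Y^n,V),\qquad
h:=\frac1n\sum_{i=1}^nH(\uZ_i|X^n,V,Z^{i-1}).
\label{e_defs}
\end{align}
Below we show that $\delta\ge0$ (Lemma~\ref{lem_budget}) and that
\begin{align*}
h&\le K\sqrt\delta&&\text{(Lemma~\ref{lem_h})},\\
\Hs-R_0&\le h+\delta+\alpha\sqrt\delta&&\text{(Lemma~\ref{lem_rate})}.
\end{align*}
As $\delta\le C(\infty)$, these give $\Hs-R_0\le c\sqrt\delta$. By Fano's inequality, the infimum of $\delta$ over all codes with relay rate $R_0$ is at most $\lambda$. This proves \eqref{e_main}.

Thus $\lambda>0$ when $R_0<\Hs$, and Proposition~\ref{prop_ach} yields $R_{\rm crit}=\Hs$. If $\Hs-c^{-1}\le R_0\le\Hs$, the same proposition gives $\lambda\le c^{-1}\le1/4$. In that range $\sqrt\lambda\le\lambda^{1/10}\log^{6/5}(1/\lambda)$, and \eqref{e_liu} follows.
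\end{proof}

The exponent in \eqref{e_main} cannot be raised, as the next example shows. The computation is in Appendix~\ref{app_ex}.

\begin{example}\label{ex_z}
Let $\mathcal X=\mathcal Z=\{0,1\}$, $W_0=[1,0]$ and $W_1=[\frac12,\frac12]$. Then $\Hs-R_0=\Theta(\sqrt\lambda)$ as $R_0\uparrow\Hs$.
\end{example}

\subsection{Comparison with the Capacity-Achieving Output Distribution}
Fix a code, with $\delta$ and $h$ as in \eqref{e_defs}. Let $P$ be the law of $(X^n,Y^n,Z^n,V)$; expectations and information measures of these variables are taken under $P$. Let $Q$ be the law of $(Y^n,Z^n,V)$ when the pairs $(Y_i,Z_i)$ are i.i.d.\ from $Q_{YZ}$ and $V$ is the same function of $Z^n$. By \eqref{e_caod}, every value of $(Y^n,Z^n)$ that is possible under $P$ is possible under $Q$. So the random distributions
\[
p_i:=P_{Z_i|X^nVZ^{i-1}}(\cdot\,|X^n,V,Z^{i-1}),\qquad
q_i:=Q_{Z_i|Y^nVZ^{i-1}}(\cdot\,|Y^n,V,Z^{i-1})
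\]
are well defined $P$-almost surely. Since $Y^n$ and $Z^n$ are independent given $X^n$, the distribution $p_i$ is also the law of $Z_i$ given $(X^n,Y^n,V,Z^{i-1})$. Therefore
\begin{align}
\E\Big[\log\frac{p_i(Z_i)}{r(Z_i)}\Big]=\E[D(p_i\|r)]\qquad\text{for }r=q_i\text{ and for }r=Q_{Z|Y=Y_i}.
\label{e_tower}
\end{align}

\begin{lem}\label{lem_budget}
We have
\begin{align}
D(P_{Y^nV}\|Q_{Y^nV})+\sum_{i=1}^n\E[D(p_i\|q_i)]&\le n\delta,\label{e_b1}\\
\sum_{i=1}^nD(P_{Y_iZ_i}\|Q_{YZ})&\le n\delta.\label{e_b2}
\end{align}
\end{lem}
\begin{proof}
Since $V$ is a function of $Z^n$, we may reveal $(Y^n,V)$ first and then $Z_1,\dots,Z_n$:
\[
\frac{P(Y^n,Z^n|X^n)}{Q(Y^n,Z^n)}
=\frac{P(Y^n,V|X^n)}{P(Y^n,V)}\cdot\frac{P(Y^n,V)}{Q(Y^n,V)}\cdot\prod_{i=1}^n\frac{p_i(Z_i)}{q_i(Z_i)}.
\]
Take expected logarithms. The left side gives at most $nC(\infty)$ by \eqref{e_caod}, and the first factor on the right gives $I(X^n;Y^n,V)$. With \eqref{e_tower}, this proves \eqref{e_b1}.

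Averaging \eqref{e_caod} over the law of $X_i$ gives $I(X_i;Y_i,Z_i)+D(P_{Y_iZ_i}\|Q_{YZ})\le C(\infty)$. The channel is memoryless, so $\sum_iI(X_i;Y_i,Z_i)\ge I(X^n;Y^n,Z^n)\ge I(X^n;Y^n,V)$, and \eqref{e_b2} follows.
\end{proof}

\subsection{Upper Bounding $h$}
\begin{lem}\label{lem_h}
$h\le K\sqrt\delta$.
\end{lem}
\begin{proof}
Fix $i$, and condition on a value of $S:=(X^n,V,Z^{i-1},(Y_j)_{j\ne i})$, whose components we write in lower case. Then $p_i$ is fixed and supported in $\supp W_{x_i}$, while $Y_i$ still has law $W_{x_i}$. By Bayes' rule, when $Y_i=y$ the distribution $q_i$ is proportional to $z\mapsto g(z)Q_{YZ}(y,z)$, where
\[
g(z):=\sum_{z_{i+1},\dots,z_n}1\{V(z^{i-1},z,z_{i+1},\dots,z_n)=v\}\prod_{j>i}Q_{Z|Y}(z_j|y_j)
\]
does not depend on $y$. Lemma~\ref{lem_key}, with $f(y)$ the normalizing factor, gives
\[
H(\ul{p_i})\le K\sqrt{\E[D(p_i\|q_i)\,|\,S]}.
\]
Average over $S$ and $i$. The left side becomes $h$, and the right side is at most $K\sqrt\delta$ by Jensen's inequality and \eqref{e_b1}.
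\end{proof}

\subsection{Lower Bounding the Relay Rate}
\begin{lem}\label{lem_rate}
$\Hs-R_0\le h+\delta+\alpha\sqrt\delta$.
\end{lem}
\begin{proof}
We bound $T:=\sum_i\E[D(p_i\|Q_{Z|Y=Y_i})]$ from both sides. The identity $\prod_iQ_{Z|Y}(Z_i|Y_i)=Q(V|Y^n)\prod_iq_i(Z_i)$, together with \eqref{e_tower} and \eqref{e_b1}, gives
\begin{align*}
T&=\E\Big[\log\frac1{Q(V|Y^n)}\Big]+\sum_i\E[D(p_i\|q_i)]\\
&\le H(V|Y^n)+D(P_{Y^nV}\|Q_{Y^nV})+\sum_i\E[D(p_i\|q_i)]
\;\le\;nR_0+n\delta.
\end{align*}
On the other hand, data processing under $z\mapsto\ul z$ gives
\[
T\ge\sum_i\E[D(\ul{p_i}\|Q_{\uZ|Y=Y_i})]=\sum_i\E[\ell(Y_i,Z_i)]-nh
\ge n\big(\Hs-\alpha\sqrt\delta-h\big),
\]
where the last step uses \eqref{e_pinsker}, Jensen's inequality and \eqref{e_b2}.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\begin{rem}
The argument also recovers the result for unequal channels in \cite[Theorem~2]{liu}. Let $P_{Z|X}$ be arbitrary, and let all entries of $P_{Y|X}$ be positive, with minimum $w$. If $\ul a\ne\ul b$, then columns $a$ and $b$ of $Q_{YZ}$ are not proportional, so some $y,y'$ satisfy $Q_{YZ}(y,b)Q_{YZ}(y',a)<Q_{YZ}(y,a)Q_{YZ}(y',b)$. Use the rows $y,y'$ in place of the rows $a,b$ in \eqref{e_rho} and \eqref{e_odds}. Then Lemma~\ref{lem_key} holds for every $p$, with $d$ averaged over $P_{Y|X=x}$. The rest of the proof of \eqref{e_main} is unchanged. If moreover all classes are singletons, then \eqref{e_cf} below with $\hat Z=Z$ shows that $R_{\rm crit}=H(Z|Y)$.
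\end{rem}

\appendix
\section{Achievability (Proof of Proposition~\ref{prop_ach})}\label{app_ach}
The compress-and-forward theorem (\cite[Theorem~6]{ceg}; see \cite[Proposition~3]{kim} for this form) states that for any joint law $P_X(x)P_{Y|X}(y|x)P_{Z|X}(z|x)P_{\hat Z|Z}(\hat z|z)$,
\begin{align}
I(Z;\hat Z|Y)\le R_0\quad\Longrightarrow\quad C(R_0)\ge I(X;Y,\hat Z).
\label{e_cf}
\end{align}
Take $P_X=Q_X$. By Proposition~\ref{prop_cs}, the conditional law $Q_{XY|Z=z}(x,y)=Q_{X|Z=z}(x)W_x(y)$ depends only on $\ul z$. Hence $I(X;Y,\uZ)=I(X;Y,Z)=C(\infty)$.

Write $R_0=\theta\Hs$ with $\theta\in[0,1]$. Using an independent coin, let $\hat Z$ be $\uZ$ with probability $\theta$ and an erasure symbol otherwise. Then $I(Z;\hat Z|Y)=\theta H(\uZ|Y)=R_0$. Since $I(X;\uZ|Y)\le\Hs$, we obtain from \eqref{e_cf} that
\[
C(R_0)\ge C(\infty)-(1-\theta)I(X;\uZ|Y)\ge C(\infty)-(\Hs-R_0).
\]

\section{Proof of the Claim in Example~\ref{ex_z}}\label{app_ex}
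If $P_X(1)=s$, then $(Y,Z)$ equals $(0,0)$ with probability $1-3s/4$, and each other pair with probability $s/4$. Let $F(s):=I(X;Y,Z)$ and $G(s):=H(Z|Y)$. Both are smooth on $(0,1)$. With ${\rm H}$ the binary entropy function,
\[
F'(s)=\frac34\log\frac{4-3s}{s}-\log4,\qquad G(s)=F(s)+s\log4-{\rm H}(s/2).
\]
So $F$ is maximized at $s_*=4/(3+4^{4/3})\in(\frac25,1)$. There $\det Q_{YZ}=s_*(1-s_*)/4>0$, so the two letters are inequivalent and $\Hs=G(s_*)$. Moreover,
\[
G'(s_*)=\log4-\frac12\log\frac{2-s_*}{s_*}>\log2.
\]
Thus the rates $R_0=G(s_*-t)$, for small $t>0$, fill an interval immediately to the left of $\Hs$, and they satisfy $\Hs-R_0\ge t\log2$. Taking $\hat Z=Z$ in \eqref{e_cf} gives $\lambda\le F(s_*)-F(s_*-t)=O(t^2)$. Hence $\sqrt\lambda=O(\Hs-R_0)$, and \eqref{e_main} is the matching bound.

\end{document}
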